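\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbf M}
\newcommand{\F}{\mathbf F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Uc}{\mathcal U}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}

\title[The Local Limit of the Nonlocal Area]{On the Local Limit of the Nonlocal Area of\\ Surfaces of Any Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonlocal area of Paroni, Podio-Guidugli and Seguin, and its extension to higher codimension, are known to tend to the classical area on each fixed smooth surface. We prove pointwise convergence, $\Gamma$-convergence and a sharp compactness criterion on arbitrary flat chains modulo $2$, with or without boundary, in every dimension and codimension. It follows that the corresponding Plateau problem has solutions, and that these tend to surfaces of least area. The key step is a comparison between the parity of a finite set in cubes and its parity in balls.
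\end{abstract}

\maketitle

\section{Introduction}

A nonlocal area functional can stand in for the classical one in a variational problem only if it controls the surfaces on which it is bounded, and if surfaces cannot save nonlocal area in the limit by oscillating or breaking into fragments. Convergence on a fixed smooth surface gives neither property. The purpose of this paper is to establish both for the nonlocal area that is defined by counting intersections modulo $2$.

For boundaries of sets the matter is well understood. Let $0<s<1/2$. After multiplication by $1-2s$, the $s$-perimeter studied in \cite{CRS} tends to a multiple of the perimeter as $s\to1/2^-$. This holds pointwise, with no regularity assumption \cite{BBM,Da}, and also in the sense of $\Gamma$-convergence, with compactness \cite{AdPM,Po}.

For a hypersurface $S$ that may have a boundary, and lies in a bounded open set $\Omega\subset\R^n$, Paroni, Podio-Guidugli and Seguin \cite{PPS} introduced
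\[
s\text{-Area}(S,\Omega)=\frac1{2\alpha_{n-1}}\int_{\mathcal X(S)}\frac{\max\{\chi_\Omega(x),\chi_\Omega(y)\}}{|x-y|^{n+2s}}\,dx\,dy .
\]
Here $\alpha_m$ is the volume of the unit ball of $\R^m$, and $(x,y)\in\mathcal X(S)$ when the segment $[x,y]$ crosses $S$ an odd number of times. They proved in \cite[Theorem 3.3]{PPS} that
\begin{equation}\label{old}
\lim_{s\to1/2^-}(1-2s)\,s\text{-Area}(S,\Omega)=\Hc^{n-1}(S)
\end{equation}
for every compact $C^1$ hypersurface. Seguin \cite{Se} extended the definition and \eqref{old} to curves, and Mihaila and Seguin \cite{MS} to $k$-dimensional manifolds, by replacing segments with $(n-k)$-dimensional disks. First variations are computed in \cite{PPS,Se,MS2}, and smooth critical hypersurfaces are studied in \cite{On}. To our knowledge, the limit theorems available for these functionals, apart from the case of the perimeter, all concern one fixed manifold.

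Other fractional masses have been proposed for oriented objects. For curves see \cite{CHKOP}. For oriented boundaries of codimension two, Caselli, Freguglia and Picenni \cite{CFP1,CFP2} proved $\Gamma$-convergence, equi-coercivity and an isoperimetric inequality. Their functional is a different one, defined by minimizing a fractional Sobolev energy over circle-valued maps, and their compactness result rests on Ginzburg--Landau theory.

In Section 2 we extend the functional of \cite{PPS,MS}, which we denote by $\Ac_s$, to all flat chains modulo $2$. Slicing by planes reduces its study to that of finite sets of points in $\R^{n-k}$. When $n-k\ge2$, two difficulties appear. First, the sharp lower bound cannot be proved one radius at a time: the set covered an odd number of times by an odd family of unit disks may have area less than $\pi$ \cite{St}. Second, to approximate a chain one needs the parity of its slices in cubes, whereas $\Ac_s$ records parity in balls, and parities cannot be averaged. Both difficulties are resolved in Section 3. In Section 4 we deduce an approximation theorem and an isoperimetric inequality. The limit theorem is proved in Section 5 and applied to the Plateau problem in Section 6.

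The main result, Theorem \ref{main}, can be summarized as follows. Let $1\le k\le n-1$, and consider flat $k$-chains modulo $2$ supported in a compact subset of $\Omega$. Write $\M$ for the mass, which is the $k$-dimensional area. Then
\[
\lim_{s\to1/2^-}(1-2s)\Ac_s(S,\Omega)=\M(S)\in[0,\infty]\qquad\text{for every }S,
\]
and $\M$ is also the $\Gamma$-limit in the flat topology. Moreover, a sequence on which the rescaled functionals are bounded is relatively compact if and only if the sequence of its boundaries is. No smoothness, rectifiability, orientability or finiteness of mass is assumed, either for the chains or for their boundaries. By Theorem \ref{plateau}, minimizers of $\Ac_s$ with a given boundary in a convex container exist for every $s$, and they subconverge to area minimizers both in the flat norm and in the Hausdorff distance. We do not address their smoothness.

\section{Flat chains and the nonlocal area functional}

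Throughout, $1\le k\le n-1$, $0<s<1/2$, and
\[
q:=n-k,\qquad \gamma:=1-2s .
\]
Open and closed balls are written $B_r(x)$ and $\bar B_r(x)$. The positive constants $C$ and $c$ depend only on $n$ and on the parameters indicated in each statement.

By a \emph{chain} we mean a compactly supported flat chain with coefficients in $\Z_2$, that is, a limit of polyhedral chains in the flat norm $\F$. Convergence of chains refers to this norm. Sums and differences of chains coincide, and a \emph{cycle} is a chain with zero boundary. We use push-forwards by Lipschitz maps, the homotopy formula, and the following classical facts; see \cite{Fl}, \cite[3.2.26, 4.2.26]{Fe} and \cite{Wh2}.

\begin{enumerate}
\item[(F1)] Each chain is a limit of polyhedral chains lying in any given neighborhood of its support. The chains supported in a given compact set form a complete space, on which $\partial$ is continuous and $\M$ is lower semicontinuous. The $k$-chains of finite mass are the bounded countably $k$-rectifiable sets of finite $\Hc^k$-measure, modulo null sets. For these, $\M=\Hc^k$ and addition is symmetric difference.

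\item[(F2)] One has $\F=\F_1$, where
\[
\F_\rho(S):=\inf\{\rho\,\M(R)+\M(T)\ |\ S=R+\partial T\}.
\]
If $S$ is supported in a compact convex set $K$, then $R$ and $T$ may be taken in $K$, by projecting onto $K$. If in addition $S$ is a cycle of positive dimension, or a $0$-chain with $\F(S)<1$, then $S=\partial T'$ for some $T'$ in $K$ with $\M(T')\le C_K\F(S)$. (Add to $T$ a cone over $R$; in the second case $R=0$.)

\item[(F3)] The cycles supported in a given compact convex set whose mass is at most a given constant form a compact set.

\item[(F4)] A \emph{pairing} of a finite set $X$ is a family of disjoint two-point subsets of $X$. The number $\F_\rho(X)$ is the minimum, over all pairings, of the sum of the lengths of the pairs plus $\rho$ times the number of unpaired points.

\item[(F5)] The invariant measure $dP$ on affine $q$-planes can be normalized so that $\int\#(S\cap P)\,dP=\M(S)$ for every $k$-chain of finite mass. For a $(k+1)$-chain $T$ of finite mass, $\int\Hc^1(T\cap P)\,dP\le C\M(T)$. If also $\M(\partial T)<\infty$, then $\partial(T\cap P)=(\partial T)\cap P$ for almost every $P$.
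\end{enumerate}

For $\rho\le1$ and polyhedral $S'$ we have $\F_\rho(S)\le\F(S+S')+\rho\,\M(S')$. Hence
\begin{equation}\label{Fzero}
\lim_{\rho\to0}\F_\rho(S)=0\quad\text{for every chain }S.
\end{equation}
By (F5), every $k$-chain $S$ of finite mass satisfies
\begin{equation}\label{slice}
\int\F_\rho(S\cap P)\,dP\le C\,\F_\rho(S).
\end{equation}

Let $X\subset\R^q$ be finite, and call a set \emph{odd} if it contains an odd number of points of $X$. Put
\[
N_X(r):=\frac{|\{p\ |\ \bar B_r(p)\text{ is odd}\}|}{\alpha_qr^q},\qquad
Q_X(r):=\frac{|\{p\ |\ p+[0,r]^q\text{ is odd}\}|}{r^q}.
\]
Both quantities are subadditive in $X$. We have $N_X(r)\le\#X$, with equality if the points are more than $2r$ apart. Comparing two translates of a ball gives
\begin{equation}\label{dipole}
N_{\{x,y\}}(r)\le2\min\{1,\,q|x-y|/r\}.
\end{equation}
Thus $N_X(r)\le2q\,\F_r(X)/r$, by (F4).

A \emph{disk} is a set $D=P\cap\bar B_r(p)$, where $P$ is an affine $q$-plane and $p\in P$; its boundary $\partial D$ is taken in $P$. On the space of disks we consider the measure
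\[
d\mu_s:=\frac{dp\,dP\,dr}{\alpha_q\,r^{q+2s}},
\]
where $dp$ is Lebesgue measure on $P$. For a $k$-chain $S$ of finite mass, let $\Dc(S)$ be the set of disks that meet $S$ in an odd number of points, and let $N_S(r):=\int N_{S\cap P}(r)\,dP$. Then $\Dc(S+S')=\Dc(S)\triangle\Dc(S')$ up to a null set. By (F5) and \eqref{slice},
\begin{equation}\label{Nbound}
N_S(r)\le\M(S),\qquad N_S(r)\le C\,\F_r(S)/r .
\end{equation}
The second bound shows that $S\mapsto\chi_{\Dc(S)}$ is Lipschitz from the flat norm to $L^1(\mu_s)$, when radii are restricted to a compact subinterval of $(0,\infty)$. Therefore $\Dc(S)$ and $N_S$ extend by continuity to all $k$-chains. Additivity of $\Dc$, subadditivity of $N$ and \eqref{Nbound} persist, and $N_{S_j}\to N_S$ locally uniformly whenever $S_j\to S$. By (F1), almost every disk in $\Dc(S)$ meets $\spt S$.

For a bounded open set $\Omega$ and for $0<\lambda\le\infty$, we define
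\begin{align*}
\Ac_s(S,\Omega)&:=\mu_s\big(\{D\in\Dc(S)\ |\ \partial D\cap\Omega\ne\emptyset\}\big),\\
E_s(S,\lambda)&:=\gamma\int_0^\lambda N_S(r)\,r^{\gamma-1}dr .
\end{align*}
So $E_s(S,\lambda)$ is $\gamma$ times the $\mu_s$-measure of the disks in $\Dc(S)$ of radius less than $\lambda$, and $E_s(S,\lambda)\le\lambda^\gamma\M(S)$. Both functionals are subadditive and, by Fatou's lemma, lower semicontinuous.

On manifolds, $\Ac_s$ is the fractional measure of \cite{MS} with parameter $\sigma=2s$, up to a factor depending on $n$ and $k$. If $k=n-1$, write $x=z+\xi u$ and $y=z+\xi'u$ with $|u|=1$, $z\perp u$ and $\xi<\xi'$. Then $dx\,dy=(\xi'-\xi)^{n-1}d\xi\,d\xi'\,dz\,du$ and $dP=dz\,du/(2\alpha_{n-1})$, whence $s\text{-Area}=2^{1-2s}\Ac_s$.

We shall need one more observation. If $T$ is a $(k+1)$-chain of finite mass, then the area formula in each plane and (F5) give, for disks of a fixed radius $r$,
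\begin{equation}\label{rim}
\iint\#(T\cap\partial D)\,dp\,dP\le Cr^{q-1}\M(T).
\end{equation}
Moreover, for almost every disk,
\begin{equation}\label{link}
D\in\Dc(\partial T)\iff\#(T\cap\partial D)\text{ is odd}.
\end{equation}
When $\M(\partial T)<\infty$, this follows by slicing the $1$-chain $T\cap P$ with spheres. A general $T$ is a limit in mass of such chains, and both sides of \eqref{link} pass to the limit by \eqref{Nbound} and \eqref{rim}.

\begin{lemma}\label{tail}
Let $K\subset\Omega$ be compact, and let $0<\delta\le1$ satisfy $2\delta<\dist(K,\R^n\setminus\Omega)$. Every $k$-chain $S$ supported in $K$ satisfies
\begin{equation}\label{AE}
E_s(S,\delta)\le(1-2s)\Ac_s(S,\Omega)\le E_s(S,\delta)+C(\Omega,\delta)\frac{1-2s}{s}.
\end{equation}
If $\M(S)<\infty$, then $(1-2s)\Ac_s(S,\Omega)\to\M(S)$ as $s\to1/2^-$.
\end{lemma}

\begin{proof}
A disk of radius less than $\delta$ that meets $K$ lies in $\Omega$. This gives the first inequality. If $r\ge\delta$ and $\partial D$ meets $\Omega$, then $P$ belongs to a fixed set of finite measure, and $p$ belongs to a shell of volume at most $Cr^{q-1}$. Such disks have total measure at most $C\int_\delta^\infty r^{-1-2s}dr$, which gives the second inequality.

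If $\M(S)<\infty$, then $N_S(r)\to\M(S)$ as $r\to0$, by (F5) and dominated convergence. The measures $\gamma r^{\gamma-1}dr$ on $(0,\delta)$ tend to a unit mass at the origin as $\gamma\to0$. Hence $E_s(S,\delta)\to\M(S)$.
\end{proof}

\section{The parity of finite sets of points}

Our first inequality yields the sharp constant in the limit.

\begin{proposition}\label{sharp}
If $X\subset\R^q$ is finite, $\lambda>0$ and $0<\gamma<1/(16q)$, then
\[
(1-16q\gamma)\Big(\frac{\lambda}{8q}\Big)^{\gamma}N_X(\lambda)\le\gamma\int_0^\lambda N_X(r)\,r^{\gamma-1}dr .
\]
\end{proposition}

\begin{proof}
By scaling, let $\lambda=1$. Given a pairing of $X$, put $\ell(x)=|x-x'|$ if $x$ is paired with $x'$, and $\ell(x)=1$ if $x$ is unpaired. Choose a pairing that minimizes $W:=\sum_{x\in X}\ell(x)^\gamma$. Then $\ell\le1$, since a longer pair could be dissolved. We claim that
\begin{equation}\label{sep}
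|x-y|\ge\tfrac14\min\{\ell(x),\ell(y)\}\quad\text{for distinct }x,y\in X.
\end{equation}
Suppose instead that $a=\ell(x)\le b=\ell(y)$ and $|x-y|<a/4$. Then $x$ and $y$ are not paired with each other. If one of them is unpaired, we lower $W$ by pairing $x$ with $y$ and leaving the former partner of the other, if any, unpaired. Otherwise, use the pairs $\{x,y\}$ and $\{x',y'\}$. Half the change in $W$ is strictly less than
\[
(a/4)^\gamma+(b+5a/4)^\gamma-b^\gamma-a^\gamma\le a^\gamma\big[(1/4)^\gamma+(9/4)^\gamma-2\big],
\]
where we used concavity and $b\ge a$. The bracket is convex in $\gamma$ and vanishes at $0$ and at $1/2$, so it is nonpositive. This contradiction proves \eqref{sep}.

For $r<1/8$, let $X_r:=\{x\in X\ |\ \ell(x)>8r\}$. By \eqref{sep}, $N_{X_r}(r)=\#X_r$. The set $X\setminus X_r$ is a union of pairs, so \eqref{dipole} gives
\[
N_X(r)\ge\#X_r-\frac qr\sum_{x\in X\setminus X_r}\ell(x).
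\]
Multiplying by $\gamma r^{\gamma-1}$ and integrating, we obtain
\[
\gamma\int_0^{1/8}N_X(r)r^{\gamma-1}dr\ge\Big(1-\frac{8q\gamma}{1-\gamma}\Big)\sum_{x\in X}\Big(\frac{\ell(x)}8\Big)^\gamma\ge(1-16q\gamma)\,8^{-\gamma}W .
\]
Finally, \eqref{dipole} gives $N_X(1)\le\sum_x\min\{1,q\ell(x)\}\le q^\gamma W$.
\end{proof}

The second inequality says that balls control cubes. Its proof grows and merges balls, in the spirit of the vortex-ball constructions of Jerrard \cite{Je} and Sandier \cite{Sa}. Unlike those constructions, it must produce a set of odd balls of definite \emph{measure}. To this end we merge balls by the barycentric rule of Goodman and Goodman \cite{GG}, which turns merging into an injective piecewise translation. Bakaev and Polyanskii \cite{BP} use a volume-preserving piecewise translation in a similar way for coverings by planks.

\begin{proposition}\label{cubes}
Let $0<\beta<1$. If $X\subset\R^q$ is finite and $0<\rho\le\lambda$, then
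\begin{equation}\label{QN}
Q_X(\lambda)\le C\lambda^{-\beta}\int_\rho^\lambda N_X(r)\,r^{\beta-1}dr+C\lambda^{-1}\F_\rho(X),\qquad C=C(\beta).
\end{equation}
\end{proposition}

For a fixed finite set one could let $\rho\to0$. We keep $\rho>0$ because every term is then continuous in the flat norm, which will allow us to treat chains of infinite mass.

\begin{proof}
By scaling, let $\lambda=1$. Put
\[
\eta:=\frac{1-\beta}{q+1},\qquad h(r):=\frac r{1+r^\eta},\qquad\kappa(t):=\frac{2^\eta-1}6\,t^{1+\eta}.
\]
The function $h$ is increasing and $1$-Lipschitz, and $h(r)\ge r/2$ on $[0,1]$. Since $h(r)/r$ decreases, $h$ is subadditive. For the same reason, if $0<t\le1$ and $U\ge t$, then
\begin{equation}\label{defect}
h(t)+h(U)-h(t+U)\ge t\Big(\frac1{1+t^\eta}-\frac1{1+(2t)^\eta}\Big)\ge\kappa(t).
\end{equation}
Let $L:=2\sqrt q+1$. For $z\in\Z^q$, set
\[
u_z:=|\{p\in z+[0,1]^q\ |\ p+[0,1]^q\text{ is odd}\}|,\qquad
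v_z(r):=|\{p\in B_L(z)\ |\ \bar B_r(p)\text{ is odd}\}| .
\]
Then $\sum_zu_z=Q_X(1)$ and $\sum_zv_z(r)\le Cr^qN_X(r)$.

\smallskip\noindent\emph{Step 1: a covering problem.}
Fix $z$. A \emph{$t$-cover} consists of:
\begin{itemize}
\item a real number $R\le L$;
\item disjoint nonempty subsets $X_j$ of $X$ whose union contains $X\cap B_R(z)$, this ball being empty if $R\le0$;
\item closed balls $G_j\supset X_j$ of radii $r_j$, with $r_j\ge t$ whenever $\#X_j$ is odd.
\end{itemize}
Its cost is $(L-R)/16+\sum_jh(r_j)$. For given sets $X_j$, the best $R$ is $\min\{L,\dist(z,X\setminus\bigcup_jX_j)\}$. The best $r_j$ is the circumradius of $X_j$, or the larger of that and $t$ if $\#X_j$ is odd. Hence the least cost $\Phi_z(t)$ is attained. As a minimum of finitely many nondecreasing Lipschitz functions of $t$, it is nondecreasing and Lipschitz.

Let $t<1/3$ be a point where $\Phi_z$ is differentiable, and fix an optimal $t$-cover. Call $G_j$ \emph{tight} if $\#X_j$ is odd and $r_j=t$, and let $\nu$ be the number of tight balls. A small increase of $t$ requires enlarging only the tight balls, so
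\begin{equation}\label{deriv}
\Phi_z'(t)\le\nu .
\end{equation}

Optimality has two consequences. First, several sets $X_j$ may be replaced by their union. Therefore
\begin{equation}\label{merge}
\sum_{j\in J}h(r_j)\le h(r)\quad\text{if }\bigcup_{j\in J}G_j\text{ lies in a ball of radius }r\ge t.
\end{equation}
Since $h(2t)<2h(t)$, tight balls are pairwise disjoint. Second, the center $x_0$ of a tight ball satisfies
\begin{equation}\label{inside}
\bar B_{6t}(x_0)\subset B_R(z).
\end{equation}
Otherwise we could discard that ball with its set and decrease $R$ by $7t$, which would change the cost by $7t/16-h(t)<0$.

\smallskip\noindent\emph{Step 2: each tight ball lies in many odd balls.}
Define the sum of two closed balls by
\[
\bar B_r(p)\oplus\bar B_{r'}(p'):=\bar B_{r+r'}\Big(\frac{rp+r'p'}{r+r'}\Big).
\]
In the coordinates $(rp,r)$ this is vector addition. If the two balls meet, their sum contains both, because the new center is within $r'$ of $p$ and within $r$ of $p'$.

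Let $G_0=\bar B_t(x_0)$ be tight, and let $\Uc$ be the set of closed balls that contain $G_0$ and have radius less than $t+\kappa(t)$. Its measure with respect to $dp\,dr$ is $\alpha_q\kappa(t)^{q+1}/(q+1)$.

Start from a ball $G\in\Uc$, of radius $r$. As long as the current ball meets some $G_j$ with $j\ne0$ that has not yet been used, add to it the first such $G_j$. The process ends with a ball
\[
G^*=G\oplus\bigoplus_{j\in J}G_j ,
\]
which contains $G_0$ and all $G_j$ with $j\in J$, and is disjoint from the remaining balls of the cover. Let $U:=\sum_{j\in J}r_j$. By subadditivity and \eqref{merge},
\[
h(t)+h(U)\le h(r+U)<h(t+U)+\kappa(t).
\]
Comparison with \eqref{defect} shows that $U<t$. Hence $\#X_j$ is even for all $j\in J$, and the radius of $G^*$ lies in $[t,3t]$. By \eqref{inside}, $G^*\subset B_R(z)$, so that $X\cap G^*=X_0\cup\bigcup_{j\in J}X_j$. Thus $G^*$ is odd.

The set $J$ can be read off from $G^*$, as the set of all $j\neq0$ for which $G_j$ meets $G^*$. So the map $G\mapsto G^*$ is injective. In the coordinates $(rp,r)$ it is a translation on each of finitely many Borel sets. It therefore preserves Lebesgue measure in these coordinates, which is $r^q\,dp\,dr$. Since all radii involved lie in $[t,3t]$, the image of $\Uc$ has $dp\,dr$-measure at least $c\,\kappa(t)^{q+1}\ge c\,t^{q+2-\beta}$.

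A ball of radius at most $3t$ contains at most $3^q$ tight balls. Summing over the tight balls, we conclude that
\[
\nu\le Ct^{\beta-q-2}\int_t^{3t}v_z(r)\,dr .
\]
We insert this in \eqref{deriv} and integrate over $t\in(\rho,1/3)$ to get
\begin{equation}\label{growth}
\Phi_z(1/3)\le\Phi_z(\rho)+C\int_\rho^1v_z(r)\,r^{\beta-q-1}dr .
\end{equation}
If $\rho\ge1/3$, then \eqref{growth} holds by monotonicity.

\smallskip\noindent\emph{Step 3: the initial and final costs.}
Take an optimal pairing in (F4). Its pairs and unpaired points that meet $B_L(z)$ form a $\rho$-cover with $R=L$. Each of them is used for a bounded number of $z$, so
\begin{equation}\label{initial}
\sum_z\Phi_z(\rho)\le C\,\F_\rho(X).
\end{equation}
We claim next that $u_z\le C\Phi_z(1/3)$. As $u_z\le1$, we may assume that $\Phi_z(1/3)<1/16$. An optimal $1/3$-cover then has $R>L-1$, so the cubes in the definition of $u_z$ lie in $B_R(z)$. It also has $r_j<1/3$ for all $j$. Hence every $\#X_j$ is even, and $\sum_jr_j\le2\Phi_z(1/3)$. One of these cubes can therefore be odd only if its boundary meets some $G_j$. This happens for a set of $p$ of measure at most $C\sum_jr_j$, which proves the claim.

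Summing \eqref{growth} over $z$, and using the claim and \eqref{initial}, we obtain \eqref{QN}.
\end{proof}

\section{Polyhedral approximation of cycles}

We now build polyhedral cycles from parities in cubes. The construction is White's form of the deformation theorem \cite{Wh1}, applied to nested grids; we prove the properties that we use.

Fix $\lambda>0$ and put $\lambda_m:=2^{-m}\lambda$ for $m\ge0$. Choose $O$ uniformly in the orthogonal group and, independently, $a$ uniformly in $[0,\lambda]^n$. Write $\E$ for the expectation. In the coordinates $y$ given by $x=O(a+y)$, the \emph{$m$-th grid} is the cubical grid with vertex set $\lambda_m\Z^n$. For a $q$-face $F$ of this grid, let $F^*$ be the $k$-cube of side $\lambda_m$, parallel to the axes, that is orthogonal to $F$ and has the same center.

Almost surely, a given polyhedral $k$-cycle $Z$ misses all $(q-1)$-faces, and meets the $q$-faces transversally at interior points of its simplices. We set
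\[
\Pi_mZ:=\sum\{F^*\ |\ F\text{ is a $q$-face of the $m$-th grid and }\#(Z\cap F)\text{ is odd}\}.
\]
The map $\Pi_m$ is additive, and $\Pi_mZ$ either vanishes or has mass at least $\lambda_m^k$.

\begin{lemma}\label{grid}
Let $Z$ be a polyhedral $k$-cycle.
\begin{enumerate}
\item[(a)] $\E\,\M(\Pi_mZ)$ is nondecreasing in $m$. For $0<\beta<1$ and $0<\rho\le\lambda_m$,
\[
\E\,\M(\Pi_mZ)\le C(\beta)\Big(\lambda_m^{-\beta}\int_\rho^{\lambda_m}N_Z(r)r^{\beta-1}dr+\lambda_m^{-1}\F_\rho(Z)\Big).
\]
\item[(b)] $\Pi_mZ$ is almost surely a cycle, and
\[
\E\,\F(\Pi_mZ)\le C\,\F(Z),\qquad\E\,\F(Z+\Pi_mZ)\le C\lambda_m\M(Z).
\]
\item[(c)] Almost surely, $\Pi_mZ+\Pi_{m+1}Z=\partial T_m$, where $T_m$ lies within distance $C\lambda_m$ of $\spt Z$ and $\M(T_m)\le C\lambda_m\M(\Pi_{m+1}Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $O$ and a coordinate $q$-plane $V$. By Fubini's theorem, the faces parallel to $V$ contribute
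\[
\int_{V^\perp}Q_{Z\cap(V+w)}(\lambda_m)\,dw
\]
to the mean of $\M(\Pi_mZ)$ over $a$. An odd cube of side $2r$ in general position has an odd one among its $2^q$ dyadic subcubes. Hence $Q_X(2r)\le Q_X(r)$, and the monotonicity follows. For the estimate, apply \eqref{QN} in each plane $V+w$ and average over $O$. This turns $dw$ into a multiple of $dP$, and \eqref{slice} bounds the last term.

(b) For small $\tau>0$, let $f:\R\to\R$ be the continuous function that equals $(i+\frac12)\lambda_m$ on $[i\lambda_m+\tau,(i+1)\lambda_m-\tau]$ for each $i\in\Z$, and is affine on the remaining intervals. Let $\phi(y):=(f(y_1),\dots,f(y_n))$.

Since $Z$ misses the $(q-1)$-faces, for small $\tau$ each of its points has at most $k$ coordinates within $\tau$ of $\lambda_m\Z$. So $\phi$ maps $Z$ into the union of the cubes $F^*$. The preimage of an interior point of $F^*$ is the face $F$, shrunk by $\tau$ and translated by at most $C\tau$. By transversality, for small $\tau$ it meets $Z$ in $\#(Z\cap F)$ points. Therefore, almost surely, $\phi_\#Z=\Pi_mZ$ for all sufficiently small $\tau$. In particular $\Pi_mZ$ is a cycle.

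The tangential Jacobians, of any dimension, of the maps $(1-t)\,\mathrm{id}+t\phi$ with $0\le t\le1$ are bounded by $\prod_i(1+f'(y_i))$. At each fixed point $x$ this product has expectation $2^n$. Hence, if $Z=R+\partial T$, then $\E\,\F(\phi_\#Z)\le2^n(\M(R)+\M(T))$. As $|\phi-\mathrm{id}|\le C\lambda_m$, the homotopy formula also gives $\E\,\F(Z+\phi_\#Z)\le C\lambda_m\M(Z)$. Let $\tau\to0$ and use Fatou's lemma.

(c) Now let $f$ send the midpoint of each interval of the grid $\lambda_{m+1}\Z$ to the midpoint of the interval of $\lambda_m\Z$ that contains it, and let $f$ be affine in between. Define $\phi$ as before. It is $2$-Lipschitz and moves points by at most $C\lambda_m$. If a $q$-face $F$ of the finer grid lies in a $q$-face $F_0$ of the coarser one, then $\phi_\#F^*=F_0^*$. Otherwise $\phi$ collapses an edge of $F^*$, and $\phi_\#F^*=0$. Parity is additive, so $\phi_\#\Pi_{m+1}Z=\Pi_mZ$. The homotopy formula provides $T_m$.
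\end{proof}

\begin{proposition}\label{approx}
Let $0<s_0\le s<1/2$ and $0<\lambda<\infty$, and let $Z$ be a $k$-cycle with $E:=E_s(Z,\lambda)<\infty$. There are polyhedral cycles $Z_m$, $m\ge0$, and a chain $T$ such that, with $C=C(s_0)$:
\begin{enumerate}
\item[(i)] $\M(Z_0)\le C\lambda^{2s-1}E$, and either $Z_0=0$ or $\M(Z_0)\ge\lambda^k$;
\item[(ii)] $Z+Z_0=\partial T$ and $\M(T)\le C\lambda^{2s}E$;
\item[(iii)] $Z_m\to Z$ and $E_s(Z+Z_m,\lambda)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (F2), $Z$ is a boundary. So there are polyhedral cycles $Z^i$, supported in a fixed ball, with $\sum_i\F(Z+Z^i)<\infty$. Lemma \ref{grid}(a) with $\rho=\lambda_m$ gives $\sum_i\E\,\M(\Pi_mZ^i+\Pi_mZ^{i+1})<\infty$. Each of these masses is either $0$ or at least $\lambda_m^k$. Hence, almost surely, $\Pi_mZ^i$ equals a fixed polyhedral cycle $Z_m$ for all large $i$. Also $\E\,\M(Z_m+\Pi_mZ^i)\to0$ as $i\to\infty$.

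Part (c) of the lemma and the monotonicity in (a) carry over to the cycles $Z_m$. Part (b) gives, for every $i$,
\[
\E\,\F(Z+Z_m)\le C\,\F(Z+Z^i)+C\lambda_m\M(Z^i).
\]
So $\E\,\F(Z+Z_m)\to0$, and a subsequence of $(Z_m)$ converges to $Z$ almost surely.

In the estimate of (a), take $\beta=1-s_0$ and let $i\to\infty$. Then let $\rho\to0$, using \eqref{Fzero}. The result is
\[
\E\,\M(Z_m)\le C\lambda_m^{-\beta}\int_0^{\lambda_m}N_Z(r)\,r^{\beta-1}dr .
\]
Since $\beta-\gamma\ge s_0$, we have $\sum_{\lambda_m\ge r}\lambda_m^{\gamma-\beta}\le Cr^{\gamma-\beta}$, and therefore
\begin{equation}\label{besov}
\sum_{m\ge0}\lambda_m^\gamma\,\E\,\M(Z_m)\le CE/\gamma .
\end{equation}
Now $\sum_{i\ge m}\lambda_i^\gamma\ge\lambda_m^\gamma/\gamma$, and $\E\,\M(Z_i)$ is nondecreasing in $i$. Thus \eqref{besov} implies $\E\,\M(Z_m)\le C\lambda_m^{-\gamma}E$, with a constant that stays bounded as $\gamma\to0$. It follows that $\E\sum_m\lambda_m\M(Z_m)\le C\lambda^{2s}E$.

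We can therefore fix $O$ and $a$ for which all the almost sure statements above hold and
\[
\sum_m\lambda_m\M(Z_m)\le C\lambda^{2s}E,\qquad\sum_m\lambda_m^\gamma\M(Z_m)<\infty .
\]
This gives (i). By (c), $Z_m+Z_{m+1}=\partial T_m$ with $\sum_m\M(T_m)\le C\lambda^{2s}E$. So the whole sequence $(Z_m)$ converges to $Z$, and (ii) holds with $T=\sum_mT_m$.

Finally, \eqref{Nbound} gives
\[
N_{Z_i+Z_{i+1}}(r)\le C\big(\M(Z_i)+\M(Z_{i+1})\big)\min\{1,\lambda_i/r\}.
\]
By subadditivity and lower semicontinuity, $E_s(Z+Z_m,\lambda)\le C\sum_{i\ge m}\lambda_i^\gamma\M(Z_i)$. This tends to zero, which proves (iii).
\end{proof}

A suitable choice of $\lambda$ yields an isoperimetric inequality that is uniform as $s\to1/2^-$.

\begin{corollary}\label{iso}
Let $0<s_0\le s<1/2$. Every $k$-cycle $Z$ bounds a chain $T$ with
\[
\M(T)^{\frac{k+1-2s}{k+1}}\le C(s_0)\,(1-2s)\,\mu_s(\Dc(Z)).
\]
\end{corollary}

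\begin{proof}
Let $E:=E_s(Z,\infty)=(1-2s)\mu_s(\Dc(Z))$, which we may assume finite. If $E=0$, then $Z=0$ by Proposition \ref{approx}. Otherwise choose $\lambda$ with $\lambda^{k+1-2s}=2CE$, where $C$ is the constant of that proposition. Then (i) forces $Z_0=0$, and (ii) gives $\M(T)\le\lambda^{k+1}$.
\end{proof}

\section{The local limit of the nonlocal area}

We first transfer Proposition \ref{sharp} to arbitrary chains.

\begin{lemma}\label{mono}
If $S$ is a $k$-chain, $0<\lambda<\infty$ and $\gamma=1-2s<1/(16q)$, then
\[
(1-16q\gamma)\Big(\frac\lambda{8q}\Big)^\gamma N_S(\lambda)\le E_s(S,\lambda).
\]
\end{lemma}

\begin{proof}
If $\M(S)<\infty$, apply Proposition \ref{sharp} to $S\cap P$ and integrate over $P$. In general, we may assume that $E_s(S,\lambda)<\infty$. By (F2), $S=R+Z$, where $\M(R)<\infty$ and $Z$ is a cycle. Then $E_s(Z,\lambda)<\infty$. The inequality holds for the chains $R+Z_m$, with $Z_m$ as in Proposition \ref{approx}. By part (iii) of that proposition, both sides converge as $m\to\infty$ to the corresponding quantities for $S$.
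\end{proof}

\begin{theorem}\label{main}
Let $1\le k\le n-1$, let $\Omega\subset\R^n$ be open and bounded, and let $K\subset\Omega$ be compact. Let $S$ and $S_j$ be arbitrary flat $k$-chains modulo $2$ supported in $K$.
\begin{enumerate}
\item[(i)] Whether or not $\M(S)$ is finite,
\[
\lim_{s\to1/2^-}(1-2s)\Ac_s(S,\Omega)=\M(S).
\]
\item[(ii)] If $s_j\to1/2^-$ and $S_j\to S$, then
\[
\liminf_{j\to\infty}\,(1-2s_j)\Ac_{s_j}(S_j,\Omega)\ge\M(S).
\]
\item[(iii)] Suppose that $0<s_0\le s_j<1/2$ and $\sup_j(1-2s_j)\Ac_{s_j}(S_j,\Omega)<\infty$. Then $(S_j)$ is relatively compact in the flat norm if and only if $(\partial S_j)$ is.
\end{enumerate}
In particular, $(1-2s)\Ac_s(\cdot,\Omega)$ $\Gamma$-converges to $\M$ on the chains supported in $K$.
\end{theorem}

\begin{proof}
Fix $\delta$ as in Lemma \ref{tail}.

(ii) Let $\Lambda$ be the lower limit, which we may assume finite. For each fixed $\lambda\le\delta$, Lemma \ref{mono} and \eqref{AE} give
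\begin{equation}\label{NL}
N_S(\lambda)=\lim_jN_{S_j}(\lambda)\le\Lambda .
\end{equation}
Write $S=R+Z$, where $\M(R)<\infty$ and $Z$ is a cycle. Then $N_Z\le\Lambda':=\Lambda+\M(R)$ on $(0,\delta]$, so $E_{1/4}(Z,\lambda)\le\Lambda'\lambda^{1/2}$ for $\lambda\le\delta$. By Proposition \ref{approx} with $s=1/4$, the cycle $Z$ lies within flat distance $C\Lambda'\lambda$ of a cycle of mass at most $C\Lambda'$. Letting $\lambda\to0$, we find that $Z$, and hence $S$, has finite mass. As in the proof of Lemma \ref{tail}, it follows that $N_S(\lambda)\to\M(S)$ as $\lambda\to0$. Now \eqref{NL} gives $\M(S)\le\Lambda$.

(i) If $\M(S)<\infty$, this is Lemma \ref{tail}. If $\M(S)=\infty$, apply (ii) to the constant sequence.

(iii) Necessity follows from the continuity of $\partial$. For sufficiency, we show that $(S_j)$ is totally bounded. Let $B$ be a closed ball containing $K$, and fix $\varepsilon\in(0,1)$. Split the indices into finitely many classes, such that $\F(\partial S_j+\partial S_i)<\varepsilon$ whenever $i$ and $j$ lie in the same class.

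Consider one class, and fix an index $i$ in it. By (F2), there is a chain $R$ of finite mass in $B$ with $\partial R=\partial S_i$. Again by (F2), for each $j$ in the class there is a chain $R_j$ in $B$ with
\[
\partial R_j=\partial S_j+\partial S_i,\qquad\M(R_j)\le C_B\,\varepsilon .
\]
The chains $Y_j:=S_j+R+R_j$ are cycles in $B$. By \eqref{AE} and subadditivity, $E_{s_j}(Y_j,\delta)\le\Lambda$ for some $\Lambda$ independent of $j$.

For $\lambda\le\delta$, apply Proposition \ref{approx} and project onto $B$. Each $Y_j$ is then within flat distance $C\Lambda\lambda^{2s_0}$ of the set of cycles in $B$ of mass at most $C\Lambda/\lambda$. This set is compact by (F3). As $\lambda$ is arbitrary, the $Y_j$ form a totally bounded set.

There are finitely many classes, so the whole sequence $(S_j)$ lies within distance $C_B\varepsilon$ of a totally bounded set. Since $\varepsilon$ is arbitrary, $(S_j)$ is totally bounded.
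\end{proof}

By (F1), part (i) is also a rectifiability criterion. A chain supported in $\Omega$ is a rectifiable set of finite area exactly when $\liminf_{s\to1/2^-}(1-2s)\Ac_s(S,\Omega)<\infty$.

\section{Surfaces of least nonlocal area}

Let $K\subset\Omega$ now be compact and convex, and let $\Sigma\ne0$ be the boundary of a $k$-chain supported in $K$. Consider the closed class
\[
\Kc:=\{S\ |\ S\text{ is a $k$-chain},\ \spt S\subset K,\ \partial S=\Sigma\}.
\]
By (F2), it contains chains of finite mass, so the infimum of $\Ac_s(\cdot,\Omega)$ over $\Kc$ is finite.

To control the supports of minimizers, we adapt the proof of the density estimate of Caffarelli, Roquejoffre and Savin \cite{CRS}. A filling of least mass takes the place of the enclosed set.

\begin{lemma}\label{density}
Let $0<s_0\le s<1/2$, let $S$ minimize $\Ac_s(\cdot,\Omega)$ in $\Kc$, and let $S'\in\Kc$. Then
\[
\dist(x,\spt S')^{k+1}\le C(s_0,K)\,\F(S+S')\qquad\text{for all }x\in\spt S .
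\]
\end{lemma}

\begin{proof}
Assume that $r:=\dist(x,\spt S')>0$. Let $T\subset K$ have least mass among the chains in $K$ with boundary $S+S'$. It exists by (F3), because any two such chains differ by a cycle. By (F2), $\M(T)\le C_K\F(S+S')$. So it suffices to prove that $\M(T)\ge c(s_0)\,r^{k+1}$.

For $0<\rho\le r$, put
\[
T_\rho:=T\cap B_\rho(x),\qquad V(\rho):=\M(T_\rho),\qquad Z:=\partial T_\rho .
\]
Since $x\in\spt\partial T$, we have $V(\rho)>0$. Projection onto $K$ does not increase mass, so $T$ has least mass among all chains in $\R^n$ with the same boundary. Hence so does $T_\rho$.

The chain $S+Z=S'+\partial(T+T_\rho)$ belongs to $\Kc$, and its support misses $B_\rho(x)$. Up to null sets, $\Dc(Z)$ is the disjoint union of
\[
\Dc_1:=\Dc(Z)\cap\Dc(S)\quad\text{and}\quad\Dc_2:=\Dc(Z)\cap\Dc(S+Z),
\]
while $\Dc(S)$ and $\Dc(S+Z)$ agree outside $\Dc(Z)$. By \eqref{link}, the boundary of almost every disk in $\Dc(Z)$ meets $T_\rho\subset\Omega$. The minimality of $S$ therefore gives $\mu_s(\Dc_1)\le\mu_s(\Dc_2)$, so that $\mu_s(\Dc(Z))\le2\mu_s(\Dc_2)$.

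Almost every disk in $\Dc_2$ has a point outside $B_\rho(x)$. If its radius is $t$, its boundary must then meet $T_\rho$ at a point $y$ with $\rho-|y-x|\le2t$. By \eqref{rim},
\begin{align*}
\mu_s(\Dc_2)&\le C\int_0^\infty\Hc^{k+1}\big(\{y\in T_\rho\ |\ \rho-|y-x|\le2t\}\big)\frac{dt}{t^{1+2s}}\\
&\le C\int_{T_\rho}(\rho-|y-x|)^{\gamma-1}d\Hc^{k+1}(y).
\end{align*}
With $\theta:=(k+\gamma)/(k+1)$, Corollary \ref{iso} now yields
\[
V(\rho)^\theta\le C\gamma\int_{T_\rho}(\rho-|y-x|)^{\gamma-1}d\Hc^{k+1}(y).
\]
Integrating over $\rho\in(a,b)$, where $0<a<b\le r$, we get $(b-a)V(a)^\theta\le Cr^\gamma V(b)$.

Set $\rho_i:=(1+2^{-i})r/2$ and $w_i:=V(\rho_i)/r^{k+1}$. Then $w_{i+1}^\theta\le C2^iw_i$, and $1+s_0/n\le1/\theta\le2$. If $w_0\le1$, it follows that
\[
w_{i+1}\le C4^iw_i^{1+s_0/n}.
\]
By induction, $w_i\le4^{-in/s_0}w_0$ for all $i$, provided $w_0$ is below a constant $c(s_0)$. That would contradict $V(r/2)>0$. Hence $\M(T)\ge V(r)\ge c(s_0)\,r^{k+1}$.
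\end{proof}

\begin{theorem}\label{plateau}
For every $s\in(0,1/2)$, the functional $\Ac_s(\cdot,\Omega)$ has a minimizer $S_s$ in $\Kc$, and
\[
\lim_{s\to1/2^-}(1-2s)\Ac_s(S_s,\Omega)=\min_{\Kc}\M .
\]
For any choice of minimizers, every sequence $s_j\to1/2^-$ has a subsequence along which $S_{s_j}$ converges in the flat norm to a minimizer $S$ of $\M$ in $\Kc$, and $\spt S_{s_j}$ converges to $\spt S$ in the Hausdorff distance.
\end{theorem}

\begin{proof}
For fixed $s$, a minimizing sequence is relatively compact by Theorem \ref{main}(iii). Any of its limit points is a minimizer, by lower semicontinuity.

Let $s_j\to1/2^-$. For every $S'\in\Kc$, minimality and Theorem \ref{main}(i) give
\[
\limsup_j\,(1-2s_j)\Ac_{s_j}(S_{s_j},\Omega)\le\M(S').
\]
By Theorem \ref{main}(iii), a subsequence of $(S_{s_j})$ converges to some $S\in\Kc$. By Theorem \ref{main}(ii), $S$ minimizes $\M$, and the rescaled minimum values tend to $\M(S)$ along this subsequence. As $(s_j)$ was arbitrary, the stated limit follows.

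Each point of $\spt S$ is a limit of points of $\spt S_{s_j}$ along the subsequence, because the chains supported in a given compact set form a closed class. Conversely, Lemma \ref{density} shows that $\spt S_{s_j}$ lies within distance $C\,\F(S_{s_j}+S)^{1/(k+1)}$ of $\spt S$. Since $\spt S$ is compact, these two facts give Hausdorff convergence.
\end{proof}

\end{document}
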